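\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\newcommand{\bet}{{\boldsymbol{\eta}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bee}{\mathbf{e}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\A}{\mathcal{A}}

\title{Estimation after Parameter Selection:\\
A Short Proof of the $\Psi$-Cram\'er--Rao Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The same observations are often used both to choose a parameter, through a
rule $\Psi$, and to estimate it. The $\Psi$-Cram\'er--Rao bound
($\Psi$-CRB) of Routtenberg and Tong limits the post-selection mean squared
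error (PSMSE) of $\Psi$-unbiased estimators in this setting. We prove their
theorem in full by differentiating one mean and expanding one square. The
overall bound, the component-wise bounds, and both directions of the
equality condition follow from a single relation. The proof is a reduced
form of the classical projection argument. It also gives the exact gap to
the bound and shows that the unspecified multipliers in the equality
condition all equal one. We then deduce that a $\Psi$-efficient estimator
agrees with the post-selection maximum-likelihood (PSML) estimator, settling
a null-set difficulty in the original argument. Two exponential populations
serve as an illustration.
\end{abstract}

\section{Introduction}
A receiver that estimates only its strongest channel, or a clinical trial
that reports only its best treatment, lets the data decide which parameter
matters. Such a choice changes the distribution of the estimation error, so
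the ordinary Cram\'er--Rao bound (CRB) is no longer the right benchmark.

Routtenberg and Tong \cite[Th.~1]{RT} supplied a replacement, the
$\Psi$-CRB, and characterized when it is attained. Their proof bounds the
conditional error by a Cauchy--Schwarz ratio, evaluates the numerator by the
product rule, reduces a double sum in the denominator, and invokes the
equality case of the Cauchy--Schwarz inequality. The purpose of this paper
is to reach the same conclusions with less.

\subsection{Summary of results}
We prove the $\Psi$-CRB under the hypotheses of \cite{RT}, quoting no
information inequality and no lemma. The observation behind the proof is
that the estimation error and a suitable linear combination of the scores
have the same cross-moments with the score. This is relation (\ref{key})
below. Expanding the square of their difference gives the bound, and
relation (\ref{key}) itself settles the equality condition. The biased,
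subset, and censored versions of the bound follow by substitution.

We also revisit the link between $\Psi$-efficiency and the PSML estimator
\cite[Th.~2]{RT}. The original argument evaluates an almost-sure identity at
a data-dependent parameter value, although the exceptional set may depend on
the parameter. We give an argument that avoids this step and needs no
continuity of the score. The proof of the bound does not depend on it.

\subsection{Related works}
Estimation after selection goes back to Sarkadi \cite{Sarkadi} and to Putter
and Rubinstein \cite{PR}. A CRB based on conditional Fisher information was
obtained by Chaumette, Larzabal, and Forster \cite{CLF} for estimation after
detection. The $\Psi$-CRB is due to Routtenberg and Tong \cite{RT14,RT}.
Harel and Routtenberg \cite{HR} extend it to two-stage sampling and refer to
\cite{RT} for the method of proof. Meir and Routtenberg \cite{MR} treat
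selection of the model.

Several short proofs of the ordinary CRB \cite{Rao,Cramer} could be adapted
to the conditional model. Blaom \cite{Blaom} combines the zero mean of the
score with the Cauchy--Schwarz inequality. Another standard proof
block-diagonalizes the joint covariance matrix of the error and the score
\cite{Jansson}. The closest to ours is the view of the bound as Pythagoras'
theorem, developed systematically by Lenstra \cite{Lenstra}. We take that
idea from the classical theory, and the function $d$ below from \cite{RT}.
Thus we claim no new principle for the CRB. Compared with \cite{RT}, the
proof removes all four steps listed above. Compared with the projection
argument, the saving is modest: no subspace or projection is introduced, the
score is never centered, and the converse of the equality condition takes
one substitution.

The need for care in attainment results is known from Wijsman
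\cite{Wijsman}, Joshi \cite{Joshi}, and M\"uller-Funk, Pukelsheim, and
Witting \cite{MPW}, who study when attainment forces an exponential family.
Our proof of Theorem~\ref{th2} borrows two familiar devices. One is to
locate a stationary point by comparing the center of a ball with its
boundary, as in Cram\'er's consistency proof \cite{Cramer}. The other is to
enclose strict maxima in rational balls. We have not seen them used for this
purpose.

\subsection{Organization and notations}
Section~\ref{model} sets up the model, and Section~\ref{bound} proves the
bound. Section~\ref{psml} concerns the PSML estimator. An example and
closing remarks follow in Sections~\ref{example} and \ref{conclusion}.

Bold symbols stand for vectors and matrices, $\bee_m$ is the $m$th standard
basis vector, and $\mathbf{1}_S$ is the indicator of $S$. A \emph{statistic}
is a measurable real function of the observations alone.

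\section{Problem formulation}
\label{model}
The observation $\bx$ has density $f(\bx;\bth)$ with respect to a fixed
$\sigma$-finite measure, written $\mathrm{d}\bx$. The deterministic
parameter $\bth$ ranges over an open set $\Theta\subseteq\mathbb{R}^M$; in
\cite{RT}, $\Theta=\mathbb{R}^M$. A given measurable rule
$\Psi(\bx)\in\{1,\ldots,M\}$ picks the coordinate to be estimated. Put
$\A_m=\{\bx:\Psi(\bx)=m\}$ and $p_m(\bth)=\Pr(\Psi=m;\bth)$. The density of
$\bx$ given $\Psi=m$ is
\begin{equation}
q_m(\bx;\bth)=\frac{f(\bx;\bth)}{p_m(\bth)},\qquad \bx\in\A_m .
\end{equation}
As in \cite{RT}, the use of this density presupposes $p_m(\bth)>0$. We write
$\E_\bth$ for expectation under $f$ and $\E_{m,\bth}$ for expectation under
$q_m$.

Estimators $\hat\bth(\bx)$ are assumed to have finite second moments. The
cost is
\begin{equation}
C^{(\Psi)}(\hat\bth,\bth)=\sum_{m=1}^M
(\hat\theta_m-\theta_m)^2\,\mathbf{1}_{\A_m},
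\end{equation}
and its mean, the PSMSE, is
\begin{equation}
\label{psmse}
\E_\bth[C^{(\Psi)}(\hat\bth,\bth)]
=\sum_{m=1}^M p_m(\bth)\,\E_{m,\bth}[(\hat\theta_m-\theta_m)^2].
\end{equation}

\section{The Cram\'er--Rao-type bound}
\label{bound}
\subsection{$\Psi$-unbiasedness}
\begin{definition}
An estimator is $\Psi$-unbiased if
\begin{equation}
\label{unb}
\E_{m,\bth}[\hat\theta_m]=\theta_m
\quad\text{for all $m$ and all $\bth\in\Theta$.}
\end{equation}
\end{definition}

This agrees with Lehmann's cost-based notion \cite{Lehmann}, as shown in
\cite[Prop.~1]{RT}.

\begin{proposition}
\label{prop}
Condition (\ref{unb}) holds iff
$\E_\bth[C^{(\Psi)}(\hat\bth,\bet)]\ge\E_\bth[C^{(\Psi)}(\hat\bth,\bth)]$
for all $\bth,\bet\in\Theta$.
\end{proposition}

A brief proof is included in Appendix~A. Only (\ref{unb}) is used below.

\subsection{The $\Psi$-CRB}
The regularity conditions, required for every $m$, are as follows.
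\begin{itemize}
\item[C.1)] For each $\bx\in\A_m$, the function $\log q_m(\bx;\cdot)$ is
finite and differentiable on $\Theta$. Its gradient $\bs_m(\bx;\bth)$ is the
score. The post-selection Fisher information matrix
\[
\bJ_m(\bth)=\E_{m,\bth}[\bs_m\bs_m^T]
\]
is finite and nonsingular for every $\bth$.
\item[C.2)] The mean of a statistic $g$ can be differentiated under the
integral sign:
\begin{equation}
\label{diff}
\nabla_\bth\E_{m,\bth}[g]=\int_{\A_m} g\,\nabla_\bth q_m\ud\bx
=\E_{m,\bth}[g\,\bs_m].
\end{equation}
\end{itemize}
In \cite{RT} the interchange is assumed also for functions $g$ that depend
on $\bth$. We need much less. Theorem~\ref{th1} uses (\ref{diff}) only for
$g=\hat\theta_m-c$ with $c$ constant. Theorem~\ref{th2} uses it, in
addition, for indicators.

\begin{theorem}[$\Psi$-CRB]
\label{th1}
Assume C.1 and C.2, and let $\hat\bth$ be $\Psi$-unbiased with a finite
second moment. For every $\bth\in\Theta$,
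\begin{equation}
\label{total}
\E_\bth[C^{(\Psi)}(\hat\bth,\bth)]\ge
B^{(\Psi)}(\bth):=\sum_{m=1}^M p_m(\bth)[\bJ_m^{-1}(\bth)]_{m,m},
\end{equation}
and, for every $m$,
\begin{equation}
\label{comp}
\E_{m,\bth}[(\hat\theta_m-\theta_m)^2]\ge[\bJ_m^{-1}(\bth)]_{m,m}.
\end{equation}
Equality holds in (\ref{comp}) iff, for some number $h_m(\bth)$,
\begin{equation}
\label{eq}
\bs_m^T(\bx;\bth)\,\bJ_m^{-1}(\bth)\,\bee_m
=h_m(\bth)(\hat\theta_m-\theta_m)
\end{equation}
almost surely (a.s.) on $\A_m$. In that case $h_m(\bth)=1$. Equality holds
in (\ref{total}) iff this condition holds for every $m$.
\end{theorem}

\begin{IEEEproof}
Fix $m$ and $\bth$, and drop them from $\E_{m,\bth}$, $\bs_m$, and $\bJ_m$.
Put
\[
\varepsilon=\hat\theta_m-\theta_m,\qquad
\bv=\bJ^{-1}\bee_m,\qquad d=\bs^T\bv .
\]
Since $\bth$ is fixed, $\varepsilon$ and $d$ are square-integrable
statistics. By (\ref{unb}), $\E_{m,\bet}[\varepsilon]=\eta_m-\theta_m$,
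whose gradient in $\bet$ is $\bee_m$. So (\ref{diff}) and the definition of
$\bJ$ give
\begin{equation}
\label{key}
\E[\varepsilon\,\bs]=\bee_m=\bJ\bv=\E[d\,\bs].
\end{equation}
Multiplying by $\bv^T$ yields
$\E[\varepsilon d]=[\bJ^{-1}]_{m,m}=\E[d^2]$, and hence
\begin{equation}
\label{gap}
\E[(\varepsilon-d)^2]=\E[\varepsilon^2]-[\bJ^{-1}]_{m,m}.
\end{equation}
This proves (\ref{comp}), with equality iff $d=\varepsilon$ a.s. That is
equivalent to (\ref{eq}), because putting $d=h\varepsilon$ in (\ref{key})
gives $\bee_m=h\bee_m$, so $h=1$. Summing (\ref{gap}) over $m$ with the
positive weights in (\ref{psmse}) proves (\ref{total}) and its equality
condition.
\end{IEEEproof}

Identity (\ref{gap}) measures the distance to the bound. Let
$\tilde\bth=\bth+\bJ_\Psi^{-1}(\bth)\bs_\Psi(\bx;\bth)$ be the result of one
post-selection Fisher scoring step started at the true parameter. The
weighted sum of (\ref{gap}) then reads
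\begin{equation}
\E_\bth[C^{(\Psi)}(\hat\bth,\bth)]
=B^{(\Psi)}(\bth)+\E_\bth[C^{(\Psi)}(\hat\bth,\tilde\bth)].
\end{equation}

\subsection{Special cases and extensions}
Let $\varepsilon$ be any square-integrable statistic that satisfies
(\ref{diff}), and let $\ba$ be the gradient of its conditional mean at
$\bth$. With $\ba$ in place of $\bee_m$, the same two displays give
\begin{equation}
\label{gen}
\E[\varepsilon^2]-\ba^T\bJ^{-1}\ba
=\E[(\varepsilon-\bs^T\bJ^{-1}\ba)^2]\ge0 .
\end{equation}
The conditioning event may be any fixed event for which C.1 and C.2 hold.
This covers the further bounds of \cite[Sec.~III]{RT}.

\subsubsection{Biased estimators}
Let $b_m(\bth)=\E_{m,\bth}[\hat\theta_m]-\theta_m$. Take
$\varepsilon=\hat\theta_m-\theta_m-b_m(\bth)$, so that
$\ba=\bee_m+\nabla b_m(\bth)$. Then
\[
\E_{m,\bth}[(\hat\theta_m-\theta_m)^2]\ge
b_m^2(\bth)+\ba^T\bJ_m^{-1}(\bth)\ba .
\]
Dropping $b_m^2$ and averaging over $m$ gives the biased $\Psi$-CRB.

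\subsubsection{Subset selection}
Suppose that $\Psi$ selects a set of indices, and that $\hat\theta_m$ is
unbiased given $\Psi=I$ whenever $m\in I$. Apply (\ref{gen}) on the event
$\{\Psi=I\}$ with $\varepsilon=\hat\theta_m-\theta_m$. If $\bJ_I$ is the
information matrix on that event, the mean total squared error of the
selected coordinates is at least
\[
\sum_I\Pr(\Psi=I;\bth)\sum_{m\in I}[\bJ_I^{-1}(\bth)]_{m,m}.
\]

\subsubsection{Data censoring}
Suppose that all of $\hat\bth$ is unbiased given that the data are retained.
Condition on retention and take $\varepsilon=\ba^T(\hat\bth-\bth)$ for
arbitrary $\ba$. Then (\ref{gen}) says that
$\E[(\hat\bth-\bth)(\hat\bth-\bth)^T]-\bJ^{-1}$ is positive semidefinite,
which is the conditional CRB of \cite{CLF}.

\section{Post-selection estimation}
\label{psml}
For $\bx\in\A_m$, the PSML estimator is
\begin{equation}
\hat\bth^{(\mathrm{PSML})}(\bx)=\arg\max_{\bth\in\Theta}q_m(\bx;\bth).
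\end{equation}
We regard it as defined at those $\bx$ for which the maximizer exists and is
unique.

\begin{definition}
A $\Psi$-unbiased estimator is $\Psi$-efficient if equality holds in
(\ref{total}) for every $\bth\in\Theta$.
\end{definition}

By Theorem~\ref{th1}, such an estimator satisfies, for each $m$ and $\bth$,
\begin{equation}
\label{eff}
\hat\theta_m-\theta_m=\bs_m^T(\bx;\bth)\,\bJ_m^{-1}(\bth)\,\bee_m
\quad\text{a.s.\ on }\A_m .
\end{equation}
If one null set serves for all $\bth$, we may evaluate (\ref{eff}) at the
PSML estimate, where the score vanishes. This is the argument of \cite{RT}.
In general, (\ref{eff}) supplies a separate null set for each of uncountably
many values of $\bth$. We get around this by maximizing the probability of a
set of observations, since that maximizer is not random.

\begin{theorem}
\label{th2}
Assume C.1 and C.2, and let $\hat\bth$ be $\Psi$-efficient. For every $m$
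and almost every $\bx\in\A_m$, each strict local maximizer $\bth^*$ of
$q_m(\bx;\cdot)$ satisfies $\theta_m^*=\hat\theta_m(\bx)$. In particular,
$\hat\theta_m=\hat\theta_m^{(\mathrm{PSML})}$ a.s.\ on the part of $\A_m$
where the PSML estimator is defined.
\end{theorem}

\begin{IEEEproof}
Fix $m$. By C.1, $q_m>0$, so the null subsets of $\A_m$ are the same for all
$\bth$. Take a sign $\sigma=\pm1$ and a closed ball $K\subset\Theta$ with
rational center $\bet$ and positive rational radius. Let $S=S(K,\sigma)$
consist of those $\bx\in\A_m$ for which
\begin{align}
q_m(\bx;\bet)&>\max_{\bth\in\partial K}q_m(\bx;\bth),\label{S1}\\
\sigma(\hat\theta_m(\bx)-\theta_m)&>0\quad\text{for all }\bth\in K.
\label{S2}
\end{align}
This set is measurable: the maximum in (\ref{S1}) is a supremum over a
countable dense set, and (\ref{S2}) compares $\hat\theta_m$ with a constant.

Suppose that $S$ is not null. The function
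$F(\bth)=\E_{m,\bth}[\mathbf{1}_S]$ is differentiable by C.2. Integrating
(\ref{S1}) over $S$ shows that $F$ is larger at $\bet$ than anywhere on
$\partial K$. Its maximum on $K$ is therefore attained at an interior point
$\bth$. At this point, (\ref{diff}) and (\ref{eff}) give
\[
0=\nabla F(\bth)^T\bJ_m^{-1}(\bth)\bee_m
=\E_{m,\bth}[\mathbf{1}_S(\hat\theta_m-\theta_m)],
\]
which contradicts (\ref{S2}). Thus each of the countably many sets
$S(K,\sigma)$ is null.

Now let $q_m(\bx;\cdot)$ have a strict local maximizer $\bth^*$ with
$\theta_m^*\ne\hat\theta_m(\bx)$, and let $\sigma$ be the sign of
$\hat\theta_m(\bx)-\theta_m^*$. Then (\ref{S1}) and (\ref{S2}) hold for a
ball of small rational radius centered at $\bth^*$. By uniform continuity of
$q_m(\bx;\cdot)$ on a slightly larger closed ball, they persist when the
center is moved to a nearby rational point. Hence $\bx$ lies in one of the
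null sets $S(K,\sigma)$.
\end{IEEEproof}

\section{Example: exponential distribution}
\label{example}
The following case is shown to be $\Psi$-efficient in \cite[Sec.~V-C]{RT}.
Relation (\ref{key}) lets us verify this without computing the information
matrix. Let $y_1,y_2$ be independent exponential variables with means
$\theta_1,\theta_2>0$, and let $\Psi$ select the larger observation. Then
$p_1=\theta_1/(\theta_1+\theta_2)$. With $u=y_1-y_2$ and
$\lambda=1/\theta_1+1/\theta_2$,
\[
q_1=\frac{1}{\theta_1}e^{-u/\theta_1}\cdot\lambda e^{-\lambda y_2},
\qquad u,y_2>0 .
\]
Given $\Psi=1$, the variables $u$ and $y_2$ are thus independent
exponentials, and $\hat\theta_1=u$ has mean $\theta_1$. Condition C.1 holds
because $(\theta_1,\lambda)$ is a smooth change of coordinates, and C.2
holds for the statistics used here by dominated convergence.

The derivative of $\lambda$ in the direction
$\bw=[\theta_1^2,-\theta_2^2]^T$ is zero, so
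$\bs_1^T\bw=u-\theta_1=\varepsilon$. By (\ref{key}), $\bJ_1\bw=\bee_1$.
Therefore (\ref{eq}) holds and $[\bJ_1^{-1}]_{1,1}=\theta_1^2$. By symmetry,
the estimator $[y_1-y_2,\,y_2-y_1]^T$ is $\Psi$-efficient, with PSMSE
\[
B^{(\Psi)}(\bth)=\frac{\theta_1^3+\theta_2^3}{\theta_1+\theta_2}.
\]
The only possible stationary point of $q_1$ is $\theta_1=u$,
$\lambda=1/y_2$, and it lies in $\Theta$ iff $y_1>2y_2$. For those
observations it is the maximizer, and it agrees with $\hat\theta_1$. On the
rest of $\A_1$ there is no maximizer, so the restriction in
Theorem~\ref{th2} to points where the PSML estimator is defined is needed.

\section{Conclusion}
\label{conclusion}
The $\Psi$-CRB, its component-wise form, and its equality condition all
follow from relation (\ref{key}). The excess of the PSMSE over the bound is
the mean post-selection squared distance between the estimator and one
Fisher scoring step from the true parameter. When this excess vanishes at
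every parameter value, the selected coordinate of the estimator agrees
almost surely with that of the PSML estimator, wherever the latter is
defined.

\section*{Appendix A: Proof of Proposition \ref{prop}}
Fix $\bth$, and let $\mu_m$ and $V_m$ be the mean and variance of
$\hat\theta_m$ under $q_m(\cdot;\bth)$. Then
\[
\E_\bth[C^{(\Psi)}(\hat\bth,\bet)]
=\sum_{m=1}^M p_m(\bth)\bigl(V_m+(\mu_m-\eta_m)^2\bigr).
\]
This is a strictly convex quadratic in $\bet$, whose only stationary point
is $[\mu_1,\ldots,\mu_M]^T$. Since $\Theta$ is open, $\bth$ minimizes it
over $\Theta$ iff $\mu_m=\theta_m$ for all $m$.

\end{document}
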